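# Gaussian Multiple Descriptions with Unequal Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiple-description coding of a Gaussian source when every decoder has its own Gaussian side information, unavailable to the encoder. The two-description rate region was known when the three decoders share their side information. We determine it for arbitrary side information. We also solve a version with any number of side decoders and a symmetric version with any number of descriptions. One family of lower bounds proves all three converses, and we show that it can fail to be tight with four decoders.

## I. Introduction

We study a system in which an encoder sends several descriptions of a source. Each decoder receives some of them and also observes its own side information. Such a system arises when receivers lose different packets and have different histories. It also arises with a single receiver, when the encoder knows neither which packets will arrive nor how good the side information will be.

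The two ingredients are settled separately for a scalar Gaussian source under mean square error. Without side information, the two-description region is due to El Gamal and Cover [1] and Ozarow [2]. With one description, the optimal rate is that of Wyner and Ziv [3] and Heegard and Berger [4].

The closest work is that of Diggavi and Vaishampayan [5], who formulated the combined problem. They gave achievable regions for both common and distinct side information, and they determined the Gaussian region in the common case. Variants of that case appear in [6]. Removing one side decoder gives successive refinement with side information [7], whose Gaussian region was completed by Tian and Diggavi [8]. To our knowledge, the problem with three differently informed decoders has remained open.

We solve this problem. The minimum sum rate is the larger of two quantities: the Heegard–Berger rate of the three decoders, and a modified Ozarow bound. We then solve two extensions. The first allows any number of side decoders, provided that the central decoder is the best informed. The second has $L$ descriptions and two levels of decoders. Wang and Viswanath [9] solved it without side information.

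The converse uses Ozarow's auxiliary noisy copy of the source, viewed as enhanced side information of adjustable quality. The work lies in showing that the resulting bounds are achievable for every ordering of the qualities and distortions. Our scheme bins Gaussian quantizers. When the central decoder is poorly informed, it also masks bits that both descriptions must carry with bits that only the central decoder lacks. Network coding of this general kind was used in multiple-description coding by Tian and Chen [11].

Sections II and III give the problem and the lower bounds. Section IV states the optimality results, which are proved in Sections V and VI. Section VII gives a four-decoder instance for which the bounds are not tight.

## II. Problem Definition

The source $X^n$ is i.i.d. $\mathcal N(0,1)$. There are $L$ descriptions and finitely many decoders. Decoder $j$ receives the descriptions in $S_j\subseteq[L]$ and observes $Y_j^n$. The pairs $(X,Y_j)$ are jointly Gaussian and i.i.d. over time. The variable $Y_j$ may be a vector, and the conditional variance $K_{X|Y_j}$ is positive. Logarithms are natural.

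**Definition 1.** A *code* consists of finite-valued messages $M_i=f_i(X^n)$, $i\in[L]$, and an estimate $\hat X_j^n$ computed from $(M_{S_j},Y_j^n)$ for each $j$.

**Definition 2.** Given distortions $D_j>0$, a vector $(R_1,\dots,R_L)$ is *achievable* if for every $\epsilon>0$ there is a code in which each $M_i$ takes at most $e^{n(R_i+\epsilon)}$ values and $\frac1nE\|X^n-\hat X_j^n\|^2\le D_j+\epsilon$ for all $j$.

The set of achievable vectors is closed and convex.

**Definition 3.** The *quality* and *demand* of Decoder $j$ are
$$t_j=\frac1{K_{X|Y_j}}-1,\qquad \gamma_j=\max\Big\{1,\frac1{D_j}-t_j\Big\}.$$

Let $Y(t)=tX+B(t)$, where $B$ is an independent standard Brownian motion. Only the law of each pair $(X,Y_j)$ matters, and $Y_j$ can be reduced to a sufficient statistic. We may therefore take $Y_j=Y(t_j)$.

**Notation 1.** We write $m(t)=1/(1+t)$ and
$$\rho(t,\gamma)=\frac12\log\frac{t+\gamma}{t+1}.$$

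**Notation 2.** For a finite-valued function $J$ of $X^n$,
$$H_J(t)=\tfrac1nH(J|Y^n(t)),\qquad m_J(t)=\tfrac1nE\big\|X^n-E[X^n|J,Y^n(t)]\big\|^2,\qquad v_J=m-m_J.$$
When $J=M_S$, we use the subscript $S$.

## III. Lower Bounds

### A. Improving the Side Information

Part (a) of the next lemma is the I-MMSE relation [12]. Part (b) is a scalar block form of the Gaussian variance-drop lemma of Unal and Wagner [13]; the linear-estimation argument is also used in [14].

**Lemma 1.** Let $J$ be a finite-valued function of $X^n$, and let $0\le t\le t'$.

(a) $H_J(t)-H_J(t')=\frac12\int_t^{t'}v_J(u)\,du$.

(b) If $m_J(t)\le1/(t+\gamma)$, then $m_J(t')\le1/(t'+\gamma)$.

(c) Under the same hypothesis, $H_J(t)-H_J(t')\ge\rho(t,\gamma)-\rho(t',\gamma)$ and $H_J(t)\ge\rho(t,\gamma)$.

*Proof.* We have $nH_J(t)=H(J)-I(X^n;Y^n(t))+I(X^n;Y^n(t)|J)$. The I-MMSE relation says that the derivative of each mutual information is half the corresponding total mean square error. This gives (a).

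For (b), use the estimate
$$\frac{(t+\gamma)E[X^n|J,Y^n(t)]+Y^n(t')-Y^n(t)}{t'+\gamma}.\tag{1}$$
The Brownian increment is independent of $(X^n,J,Y^n(t))$. The error per letter is therefore at most $(t+\gamma+t'-t)/(t'+\gamma)^2$.

Integrating (b) in (a) gives the first claim in (c). The second follows from $H_J\ge0$ as $t'\to\infty$. ∎

### B. Bound for a Set of Descriptions

For $S\subseteq[L]$, define
$$g_S(u)=\max\big(\{1\}\cup\{\gamma_j:S_j\subseteq S,\ t_j\le u\}\big),$$
$$\phi_S(u)=\frac1{u+1}-\frac1{u+g_S(u)},\qquad \Phi_S(s)=\frac12\int_s^\infty\phi_S(u)\,du.$$

**Proposition 1.** A code with distortions at most $D_j$ satisfies, for $t\le t'$,
$$H_S(t)-H_S(t')\ge\Phi_S(t)-\Phi_S(t'),\qquad H_S(t)\ge\Phi_S(t).$$
Hence every achievable vector satisfies $\sum_{i\in S}R_i\ge\Phi_S(0)$.

*Proof.* If $S_j\subseteq S$, then $m_S(t_j)\le1/(t_j+\gamma_j)$. Lemma 1(b) gives $v_S\ge\phi_S$, and Lemma 1(a) gives the two inequalities. Since $\Phi_S$ is continuous in the $D_j$, the $\epsilon$ of Definition 2 can be sent to zero. ∎

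The number $\Phi_S(0)$ is the Heegard–Berger rate of the decoders with $S_j\subseteq S$. Among these decoders, let $\tau(c)$ be the least quality of one whose demand is at least $c$. Writing $\phi_S(u)=\int_1^{g_S(u)}(u+c)^{-2}dc$ and exchanging the integrals gives
$$\Phi_S(0)=\frac12\int_1^{\max\gamma_j}\frac{dc}{c+\tau(c)}.\tag{2}$$
In particular, let $1=c_0\le\dots\le c_q$, and let $j_\ell$ be one of these decoders with $\gamma_{j_\ell}\ge c_\ell$. Then
$$\sum_{\ell=1}^q\big[\rho(t_{j_\ell},c_\ell)-\rho(t_{j_\ell},c_{\ell-1})\big]\le\Phi_S(0).\tag{3}$$

### C. Enhancement Bound

**Proposition 2.** Let $L=2$. For every $s\ge0$, every achievable pair satisfies
$$R_1+R_2\ge F(s):=\Phi_1(0)-\Phi_1(s)+\Phi_2(0)-\Phi_2(s)+\Phi_{12}(s).$$

*Proof.* Let $I(s)=\frac1nI(M_1;M_2|Y^n(s))$. Then
$$H_1(0)+H_2(0)=\sum_{i=1}^2\big[H_i(0)-H_i(s)\big]+H_{12}(s)+I(s).\tag{4}$$
Apply Proposition 1 and $I(s)\ge0$. ∎

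## IV. Optimality Results

We begin with the classical layout. Decoder $i\in\{1,2\}$ receives Description $i$, and the *central* Decoder 0 receives both. Let $r_i=\Phi_i(0)=\rho(t_i,\gamma_i)$ and
$$\Omega=\sup_{s\ge t_0}\big[\rho(s,\gamma_0)-\rho(s,\gamma_1)-\rho(s,\gamma_2)\big].\tag{5}$$

**Theorem 1.** For arbitrary side information and distortions, $(R_1,R_2)$ is achievable if and only if
$$R_1\ge r_1,\qquad R_2\ge r_2,\qquad R_1+R_2\ge R_\Sigma:=\max\{r_1+r_2+\Omega,\ \Phi_{12}(0)\}.$$

**Remark 1.** The penalty $\Omega$ is nonnegative, and it vanishes exactly when $\gamma_0\le\gamma_1+\gamma_2-1$. Given the demands, it depends only on the quality of the central decoder. Zero qualities recover [2], and equal qualities recover the Gaussian result of [5].

**Theorem 2.** Suppose that each of two descriptions is received alone by any finite nonempty set of decoders. Suppose that one central Decoder 0 has $t_0\ge t_j$ for all $j$. Let $r_i=\Phi_i(0)$, and in (5) let $\gamma_i$ be the largest demand among the decoders of Description $i$. Then $(R_1,R_2)$ is achievable if and only if
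$$R_1\ge r_1,\qquad R_2\ge r_2,\qquad R_1+R_2\ge r_1+r_2+\Omega.$$

**Theorem 3.** Let $1\le k<L$. Suppose that each set of $k$ descriptions has a decoder with quality $t_1$ and demand $\gamma_1$, and that the full set has a decoder with quality $t_0$ and demand $\gamma_0$. Put $r_1=\rho(t_1,\gamma_1)$. The least $R$ such that $(R,\dots,R)$ is achievable is
$$R^*=\max\left\{\frac{\Phi_{[L]}(0)}L,\ \ \frac{r_1}k+\sup_{s\ge t_0}\Big[\frac{\rho(s,\gamma_0)}L-\frac{\rho(s,\gamma_1)}k\Big]\right\}.$$

## V. Achievable Scheme

### A. Quantization and Binning

We first quantize blocks of $n$ letters, in the successive manner of [15]. We then bin the resulting indices over many blocks.

Let $(X,V_1,\dots,V_q)$ be a nonsingular Gaussian vector, independent of the Brownian motion $B$. Give each $j$ a set of *parents* $P_j\subseteq[j-1]$ such that $i\in P_j$ implies $P_i\subseteq P_j$. Call $A\subseteq[q]$ *closed* if it contains the parents of its members. Define its *precision* and *excess* by
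$$p_A=\frac1{K_{X|V_A}},\qquad e_A=h(V_A|X)-\sum_{j\in A}h(V_j|X,V_{[j-1]}).$$
The excess is zero if $A$ is an initial segment, or if the $V_j$ are independent given $X$.

**Lemma 2.** There are finite-valued functions $J_1,\dots,J_q$ of $X^n$ with the following properties as $n\to\infty$.

(a) For every closed $A$ and every $t$, we have $m_{J_A}(0)\le1/p_A+o(1)$ and
$$\rho(t,p_A)-o(1)\le H_{J_A}(t)\le\rho(t,p_A)+e_A+o(1).$$

(b) Let $A,A'$ be disjoint closed sets with $e_{A\cup A'}=0$, and let $V_A,V_{A'}$ be independent given $Y(s)$. Then $H_{J_A}(t)=\rho(t,p_A)+e_A+o(1)$ for $t\le s$.

*Proof.* See Appendix A. ∎

A *chain* with precisions $1<c_1<\dots<c_q$ is obtained by adding independent Gaussian noises to $X$ successively, so that $K_{X|V_\ell}=1/c_\ell$. Each variable has all earlier (noisier) ones as parents. We denote its indices by $W_1,\dots,W_q$. Lemma 2 gives
$$\tfrac1nH(W_\ell|W_{[\ell-1]},Y^n(t))=\rho(t,c_\ell)-\rho(t,c_{\ell-1})+o(1),\qquad c_0=1.$$

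The next lemma supplies negatively correlated test channels, as in [2], [9].

**Lemma 3.** Let $s\ge0$, and let $w_1,\dots,w_L>0$ satisfy $\sum_iw_i<m(s)$. There are variables $V_i=X+N_i$, with nonsingular Gaussian noise independent of $X$, that are independent given $Y(s)$ and satisfy
$$\frac1{s+p_S}=m(s)-\sum_{i\in S}w_i\qquad\text{for all }S\subseteq[L].$$

*Proof.* Write $m=m(s)$. Give the noise the covariance $\operatorname{diag}(m^2/w_i)-m\mathbf 1\mathbf 1^T$, which is positive definite because $\sum_iw_i<m$. Given $Y(s)$, the $V_i$ are uncorrelated, have variances $m^2/w_i$, and have covariance $m$ with $X$. Hence $K_{X|V_S,Y(s)}=m-\sum_{i\in S}w_i$. This conditional variance also equals $1/(s+p_S)$. ∎

Now take $N$ independent blocks. A *hash* of $J_A$ at rate $z$ is a uniformly random function from the $N$ values of $J_A$ to $\lceil Nnz/\log2\rceil$ bits. Distinct hashes are independent.

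**Lemma 4 (cf. [17]).** Suppose that a decoder has side information $Z$ and hashes of $J_{A_l}$ at rates $z_l$, where each $A_l\subseteq C$. It can recover $J_C$ with error probability tending to zero as $N\to\infty$ if, for every nonempty $E\subseteq C$,
$$\sum_{l:\,A_l\cap E\ne\emptyset}z_l>\tfrac1nH(J_E|J_{C\setminus E},Z).$$

*Proof.* Consider wrong candidates that differ from the truth in exactly the components $E$. At most $\exp(NH(J_E|J_{C\setminus E},Z)+o(N))$ of them are conditionally typical. Each matches all the hashes with probability at most $\exp(-Nn\sum_{l:A_l\cap E\neq\emptyset}z_l)$. Apply the union bound. ∎

We call $E$ an *error pattern*. Indices that have already been decoded may be included in $Z$.

A decoder that recovers $J_A$ with $p_A\ge\gamma_j$ meets its constraint, up to $o(1)$, by using (1) with $t=0$. For fixed $n$, the fourth moment of its error is bounded whichever index is decoded. Decoding errors therefore contribute negligible distortion.

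Below we omit the $o(1)$ terms and an arbitrarily small increase in each hash rate. All the claimed rates are continuous in the demands. We may thus raise the demands slightly and assume that they exceed one and avoid the boundaries between the cases.

### B. Three Decoders

By symmetry and time sharing, it suffices to achieve $(r_1,R_\Sigma-r_1)$. In each case below, the scheme includes an *extra hash* of adjustable rate $z\ge0$, used only by Decoder 0.

*Case 1: $\gamma_0<\max\{\gamma_1,\gamma_2\}$.* We build descriptions of rates $r_1$ and $r_2$, together with an extra hash that can be placed in either one. We may therefore assume $\gamma_1>\gamma_2$. Set $z=R_\Sigma-r_1-r_2$.

Suppose first that $\gamma_2<\gamma_0<\gamma_1$. Use a chain with these three precisions.

- Description 1 holds a hash of $(W_1,W_2)$ at rate $\rho(t_1,\gamma_0)$ and a hash of $W_3$ at rate $d=r_1-\rho(t_1,\gamma_0)$.
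- Description 2 holds a hash of $W_1$ at rate $r_2$.
- The extra hash is of $(W_1,W_2)$.

The side decoders succeed by Lemma 4. For Decoder 0, the pattern $\{2\}$ and the patterns containing 1 give the conditions
$$R_\Sigma\ge r_2+\rho(t_0,\gamma_0)-\rho(t_0,\gamma_2)+d,\qquad R_\Sigma\ge\rho(t_0,\gamma_0)+d.$$
Both hold by (3).

Suppose next that $\gamma_0<\gamma_2<\gamma_1$, and again use a chain with these precisions. Put
$$a_i=\rho(t_i,\gamma_0),\qquad b_i=\rho(t_i,\gamma_2)-a_i,\qquad d=r_1-\rho(t_1,\gamma_2).$$
Description $i$ holds its own hash of $W_1$ at rate $a_i$. It also holds a prefix, of rate $b_i$, of one *shared* hash of $W_2$. Description 1 further holds a hash of $W_3$ at rate $d$. The extra hash is of $W_1$.

The two prefixes overlap in rate $\min\{b_1,b_2\}$. In Description 2, we mask the overlapping bits by adding a fresh hash of $W_1$ modulo two.

Each side decoder recovers $W_1$, removes any mask, and decodes its remaining layers. Decoder 0 adds the two overlapping strings and obtains the mask. Its hashes of $W_1$ then have total rate $a_1+a_2+\min\{b_1,b_2\}+z$. This suffices if
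$$R_\Sigma\ge\rho(t_0,\gamma_0)+\max\{b_1,b_2\}+d,$$
which holds by (3).

*Case 2: $\max\{\gamma_1,\gamma_2\}<\gamma_0<\gamma_1+\gamma_2-1$.* Put $\gamma_c=\gamma_1+\gamma_2-\gamma_0$. Let $V_c,V_1,V_2$ be $X$ plus independent noises with inverse variances $\gamma_c-1$, $\gamma_1-\gamma_c$, and $\gamma_2-\gamma_c$. Let $c$ be the parent of 1 and 2. All excesses are zero, and $p_{\{c,i\}}=\gamma_i$ and $p_{\{c,1,2\}}=\gamma_0$.

Description $i$ holds a hash of $(J_c,J_i)$ at rate $r_i$, which serves Decoder $i$. Description 2 also holds an extra hash of all three indices at rate $R_\Sigma-r_1-r_2$.

For Decoder 0, every pattern other than $\{1\}$ and $\{2\}$ meets all the hashes. Its conditions therefore reduce to
$$R_\Sigma\ge\rho(t_0,\gamma_0),\qquad R_\Sigma\ge r_i+\rho(t_0,\gamma_0)-\rho(t_0,\gamma_i),\quad i=1,2.\tag{6}$$
These hold by (3).

*Case 3: $\gamma_0>\gamma_1+\gamma_2-1$.* Define
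$$w_i(s)=\frac1{s+1}-\frac1{s+\gamma_i},\qquad i=0,1,2.$$
Since $s^2w_i(s)\to\gamma_i-1$, we have $w_1+w_2\le w_0$ for large $s$. Fix the least $s\ge t_0$ at which this inequality holds.

Take $V_1,V_2$ from Lemma 3, without parents. Then $p_{\{i\}}=\gamma_i$ and $\gamma':=p_{\{1,2\}}\le\gamma_0$. Append a variable $V_0$, equal to $X$ plus independent noise of inverse variance $\gamma_0-\gamma'$, with both earlier variables as parents. It is omitted if $\gamma'=\gamma_0$.

By the choice of $s$, either $s=t_0$ or $\gamma'=\gamma_0$. In both cases,
$$\beta:=\rho(t_0,\gamma_0)-\rho(t_0,\gamma')=\rho(s,\gamma_0)-\rho(s,\gamma').\tag{7}$$
Independence given $Y(s)$ yields
$$\Delta:=e_{\{2\}}=I(V_1;V_2|X)=\rho(s,\gamma')-\rho(s,\gamma_1)-\rho(s,\gamma_2).$$
Consequently,
$$\Delta+\beta\le\Omega.\tag{8}$$

Description 1 holds a hash of $J_1$ at rate $r_1$. Description 2 holds a hash of $J_2$ at rate $r_2+\Delta$ and an extra hash of $(J_1,J_2,J_0)$ at rate $z=R_\Sigma-r_1-r_2-\Delta$. The side decoders succeed by Lemma 2(a), whatever the values of $t_1$ and $t_2$.

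Since $t_0\le s$, Lemma 2(b) gives $H_{J_2}(t_0)=\rho(t_0,\gamma_2)+\Delta$. Adding 0 to an error pattern does not decrease its entropy and does not change the hashes it meets. Decoder 0 thus needs only
$$\begin{aligned}
z&\ge\beta,\\
z+r_1&\ge\rho(t_0,\gamma_0)-\rho(t_0,\gamma_2)-\Delta,\\
z+r_2+\Delta&\ge\rho(t_0,\gamma_0)-\rho(t_0,\gamma_1),\\
z+r_1+r_2+\Delta&\ge\rho(t_0,\gamma_0).
\end{aligned}$$
The first follows from (8). The other three are (6), which again holds by (3). This proves the direct part of Theorem 1.

### C. Many Side Decoders

If $\gamma_0>\gamma_1+\gamma_2-1$, take $s,V_1,V_2,V_0,\Delta,\beta$ from Case 3. Otherwise, take $V_1,V_2$ with independent noises and precisions $\gamma_1,\gamma_2$, omit $V_0$, and put $\Delta=\beta=0$. In the latter case the pair already has precision $\gamma_1+\gamma_2-1\ge\gamma_0$.

By adding independent noises to $V_i$, form a chain whose precisions $c_{i,1}<c_{i,2}<\cdots$ are the demands of the decoders of Description $i$. List Chain 1 first, then Chain 2, and then $V_0$ with all earlier variables as parents.

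Prefixes of Chain 1 have zero excess. Let $e_\ell$ be the excess of the first $\ell$ variables of Chain 2, with $e_0=0$. The last of these excesses is $\Delta$.

In the correlated case, apply Lemma 2(b) with $A$ a prefix of Chain 2 and $A'$ all of Chain 1. In the independent case, apply Lemma 2(a). Either way, for $t\le t_0$, layer $\ell$ of Chain 2 has conditional entropy per letter
$$\rho(t,c_{2,\ell})-\rho(t,c_{2,\ell-1})+e_\ell-e_{\ell-1},$$
given its parents and $Y^n(t)$.

Hash each layer at its conditional entropy for the least quality among the side decoders that need it. By (2), the two chains use rates $r_1$ and $r_2+\Delta$. Each side decoder recovers its layers in order. Decoder 0 recovers both chains because its quality is the largest, and a hash of $J_0$ at rate $\beta$ completes its reconstruction.

By (8), the point $(r_1,r_2+\Omega)$ is achievable. Symmetry and time sharing give the direct part of Theorem 2.

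### D. Any Number of Descriptions

*Case 1: $\gamma_0<\gamma_1$.* Use a chain with these two precisions, and put $a=\rho(t_1,\gamma_0)$ and $b=r_1-a$. Encode a rate-$b$ hash of $W_2$ with an $(L,k)$ maximum distance separable code. Mask the last $L-k$ code symbols with fresh hashes of $W_1$.

Each description holds one of these symbols, of rate $b/k$, and its own hash of $W_1$ at rate $R^*-b/k$. The latter rate is at least $a/k$. Hence any $k$ descriptions yield $W_1$, then the masks, and then $W_2$.

The central decoder recomputes all the code symbols from the first $k$, and so obtains the masks. Its hashes of $W_1$ have total rate $LR^*-b$. By (3), this is at least $\rho(t_0,\gamma_0)$.

*Case 2: $\gamma_1<\gamma_0<1+\frac Lk(\gamma_1-1)$.* Put $\delta=(\gamma_0-\gamma_1)/(L-k)$ and $\gamma_c=\gamma_1-k\delta>1$. Use a common parent $V_c$ of precision $\gamma_c$ and $L$ children. All noises are independent, and each child's noise has inverse variance $\delta$. Description $i$ is a hash of $(J_c,J_i)$ at rate $R^*$.

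Consider a decoder with $j$ descriptions and quality $t$. A pattern containing $c$ meets all $j$ hashes. A pattern consisting of $i$ children meets $i$ hashes, and by concavity its entropy is
$$\rho(t,\gamma_c+j\delta)-\rho(t,\gamma_c+(j-i)\delta)\le\tfrac ij\,\rho(t,\gamma_c+j\delta).$$
It therefore suffices that $kR^*\ge r_1$ and $LR^*\ge\rho(t_0,\gamma_0)$. Both hold.

*Case 3: $\gamma_0>1+\frac Lk(\gamma_1-1)$.* With $w_0,w_1$ as in Section V-B, fix the least $s\ge t_0$ such that $\frac Lkw_1(s)\le w_0(s)$. Apply Lemma 3 with all $L$ weights equal to $w_1(s)/k$. Every $k$-set has precision $\gamma_1$, and the full set has some precision $\gamma'\le\gamma_0$. Append $V_0$ as before. Equation (7) still holds.

Concatenate $L!$ blocks, one for each permutation of the indices $J_1,\dots,J_L$. Then $H_{J_S}(t)$ depends only on $j=|S|$; call it $\eta_j(t)$. By submodularity, $\eta_j$ is concave in $j$, so
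$$\eta_j-\eta_{j-i}\le\tfrac ij\,\eta_j.\tag{9}$$

The average excess of a $k$-set is $\bar e=h(V_{[k]}|X)-\frac kLh(V_{[L]}|X)$. Independence given $Y(s)$ gives
$$\rho(s,\gamma_1)+\bar e=\tfrac kL\big[h(V_{[L]}|Y(s))-h(V_{[L]}|X)\big]=\tfrac kL\,\rho(s,\gamma').$$
Hence
$$\frac{\eta_k(t_1)}k\le R':=\frac{r_1}k+\frac{\rho(s,\gamma')}L-\frac{\rho(s,\gamma_1)}k.$$
By (7), $R'+\beta/L\le R^*$.

Description $i$ holds a hash of $J_i$ at rate $R'$ and its own hash of all the indices at rate $R^*-R'$. By (9), any $k$ descriptions recover their indices.

At the central decoder, a pattern containing $i$ of $J_1,\dots,J_L$ has entropy at most $\frac iL\rho(t_0,\gamma')+\beta$. It meets hashes of total rate $iR'+L(R^*-R')$. Both expressions are affine in $i$. The required inequality holds at $i=0$ because $R'+\beta/L\le R^*$, and at $i=L$ because $LR^*\ge\rho(t_0,\gamma_0)$. This proves the direct part of Theorem 3.

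## VI. Converse Results

### A. Converse for Theorems 1 and 2

Proposition 1 gives $R_i\ge r_i$ and $R_1+R_2\ge\Phi_{12}(0)$. In both theorems, $g_i\le\gamma_i$ everywhere and $g_{12}\ge\gamma_0$ on $[t_0,\infty)$. For $s\ge t_0$, it follows that
$$\Phi_i(s)\le\rho(s,\gamma_i),\qquad \Phi_{12}(s)\ge\rho(s,\gamma_0).$$
Proposition 2 now gives $R_1+R_2\ge r_1+r_2+\Omega$. ∎

### B. Converse for Theorem 3

Proposition 1 gives $LR\ge\Phi_{[L]}(0)$. For $|S|=k$ and $s\ge t_0$, it also gives
$$kR\ge H_S(0)\ge r_1-\rho(s,\gamma_1)+H_S(s),$$
up to the $\epsilon$ of Definition 2.

As in [9], [10], we average over subsets. Han's inequality [18] states that the average of $H_S(s)/|S|$ over sets of a given size is nonincreasing in that size. The average of $H_S(s)/k$ is therefore at least
$$H_{[L]}(s)/L\ge\rho(s,\gamma_0)/L.$$
Dividing the previous bound by $k$ and taking the supremum over $s$ completes the proof. ∎

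## VII. Concluding Remarks

Propositions 1 and 2 apply to any family of decoders, and it is natural to ask whether they always give the two-description region. They do not. The reason is that (4) discards $I(s)$, which cannot be small when the two descriptions improve the estimate of the source in overlapping ways.

**Lemma 5.** For any two messages and any $t$,
$$v_1(t)+v_2(t)-v_{12}(t)\le\sqrt{8I(t)}.$$

*Proof.* See Appendix B. ∎

**Proposition 3.** Let both side decoders have $(t,D)=(1,\frac14)$, and let two central decoders have $(t,D)=(0,\frac13)$ and $(5,\frac1{12})$. The best sum-rate bound from Propositions 1 and 2 is $\frac12\log\frac92$. The minimum sum rate is strictly larger.

*Proof.* The demands are $3,3,3,7$. Put $\phi(u)=\frac1{u+1}-\frac1{u+3}$. Then $2F'=-\phi$ on $(0,1)$, $2F'=\phi$ on $(1,5)$, and $F'\le0$ on $(5,\infty)$. Since $\int_0^1\phi=\int_1^5\phi=\log\frac32$,
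$$\sup_sF(s)=F(0)=F(5)=\tfrac12\log\tfrac92.$$
This supremum also dominates $\Phi_1(0)+\Phi_2(0)=\lim_{s\to\infty}F(s)$.

Suppose that a sequence of codes approaches this sum rate and the given distortions. By Lemma 1(b), $v_S\ge\phi_S$ up to an error that vanishes uniformly and in $L^1$. Moreover,
$$\tfrac12\int_0^\infty v_{12}\le H_{12}(0)\le F(0)+o(1)=\tfrac12\int_0^\infty\phi_{12}+o(1).$$
Thus $v_{12}\to\phi_{12}$ in $L^1$. Applying (4) at $s=5$ shows that $I(5)\to0$.

Let $\theta=v_1+v_2-v_{12}$ and $0<w<1$. On $[5-w,5)$ we have $\phi_1=\phi_2=\phi_{12}=\phi\ge1/24$. The average of $\theta$ over this interval is therefore at least $1/24-o(1)$.

On the other hand, $\theta\le v_1\le1$. Lemma 1(a) then gives $I(u)\le I(5)+w/2$ on the same interval, and Lemma 5 gives $\theta\le2\sqrt w+o(1)$. Taking $w=10^{-4}$ is a contradiction. ∎

We do not know the exact rate in this example. The problem for vector sources also remains open.

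## Appendix A

*Proof of Lemma 2.* We use the covering and joint typicality lemmas [16, Chs. 2–3]. First replace $X$ and the $V_j$ by fine finite quantizations. The mutual informations and mean square errors below change by arbitrarily little.

Generate a codebook for $V_j$, superposed on the codewords of its parents, at rate slightly above $I(V_j;X,V_{[j-1]}|V_{P_j})$. For $j=1,\dots,q$, the encoder selects a codeword jointly typical with the source and all earlier selections. Each step succeeds with high probability by the covering lemma. If any step fails, all indices receive a default value.

For closed $A$, the indices $J_A$ determine the codewords in $A$. The linear estimator of $X$ from $V_A$ then gives $m_{J_A}(0)\le1/p_A+o(1)$.

We next count the index tuples in $A$ whose codewords are jointly typical. By the joint typicality lemma, their expected number has exponent at most
$$\begin{aligned}
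&\sum_{j\in A}\big[I(V_j;X,V_{[j-1]}|V_{P_j})-I(V_j;V_{A\cap[j-1]}|V_{P_j})\big]\\
&\qquad=\sum_{j\in A}I(V_j;X,V_{[j-1]}|V_{A\cap[j-1]})=\rho(0,p_A)+e_A,
\end{aligned}$$
up to an arbitrarily small slack. By Markov's inequality, some choice of codebooks satisfies all these count bounds and has a small failure probability. Letting the slack vanish slowly with $n$ gives
$$H_{J_A}(0)\le\rho(0,p_A)+e_A+o(1).$$
Lemma 1(b) and (c) now give both bounds in (a).

For (b), the definition of the excess gives $e_A+e_{A'}=I(V_A;V_{A'}|X)$. Independence given $Y(s)$ therefore implies
$$\rho(s,p_{A\cup A'})=\rho(s,p_A)+\rho(s,p_{A'})+e_A+e_{A'}.$$
By (a),
$$H_{J_A}(s)\ge H_{J_{A\cup A'}}(s)-H_{J_{A'}}(s)\ge\rho(s,p_A)+e_A-o(1).$$
Lemma 1(c) extends this lower bound to $t\le s$, and (a) supplies the matching upper bound. ∎

## Appendix B

*Proof of Lemma 5.* Write $Y=Y^n(t)$, $G=X^n-E[X^n|Y]$, and $A_i=E[G|M_i,Y]$. Then $E\|A_i\|^2=E\langle G,A_i\rangle=nv_i$. Put $c=\frac1nE\langle A_1,A_2\rangle$. Estimating $G$ by $A_1+A_2$ shows that
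$$v_1+v_2-v_{12}\le2c.$$

We bound $c$ by the standard sub-Gaussian change-of-measure argument (cf. [19]). Given $Y$, the vector $G$ is Gaussian with covariance at most the identity. Jensen's inequality gives
$$E\big[e^{\langle a,A_1\rangle}\,\big|\,Y\big]\le e^{\|a\|^2/2}\qquad\text{for every }a\in\mathbb R^n.$$

Apply the variational formula for relative entropy to $P_{M_1|M_2,Y}$ and $P_{M_1|Y}$, with $a=\lambda A_2$ and $\lambda>0$. Averaging over $(M_2,Y)$ and using $v_2\le1$ yields
$$\lambda c\le I(t)+\lambda^2/2.$$
Optimizing over $\lambda$ gives $c\le\sqrt{2I(t)}$. ∎
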